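\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\Rule}[1]{\xrightarrow{\,#1\,}}
\newcommand{\itm}[2]{\langle #1,#2\rangle}
\newcommand{\PTIME}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPTIME}{\textsf{EXPTIME}}

\title{Timed Basic Parallel Processes without Timed Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemente, Hofman and Totzke proved that coverability and reachability are \NP-complete for timed basic parallel processes (TBPP) with one clock. Their upper bound combines priced timed games with a logical description of the reachability relations of timed automata.

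We give an elementary proof that needs neither. We replace the clock by a \emph{budget}, the time from its last reset to the end of the run. Whether a process can disappear in time is then a comparison with one threshold, and the rest of the problem is an integer program.

The same reduction shows that reachability of a single process is in \PTIME, as they conjectured. We also obtain their \PSPACE\ and \EXPTIME\ bounds for several clocks directly from the region construction.
\end{abstract}

\section{Introduction}

A timed basic parallel process (TBPP) describes a population of timed automata~\cite{AD94} that can split and terminate. The members of the population share nothing except the passage of time. In the reachability problem, certain target processes must be present at the same instant, and all other processes must have terminated by then. Coverability omits the second requirement.

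Clemente, Hofman and Totzke~\cite{CHT19} introduced the model and determined the complexity of both problems. The hardest part of their work is the \NP\ upper bound for reachability with one clock. They express the reachability relation of a one-clock timed automaton in existential linear arithmetic with integer parts, and show that this logic is in \NP. They then describe the time that a process needs to vanish as a piecewise linear function of its clock, by solving a variant of one-clock priced timed games~\cite{BLMR06,HIM13}. Finally, they use the slopes of these functions to justify checking only a few of the processes that have to vanish.

\paragraph{Our contributions.}
We prove that one-clock coverability and reachability are \NP-complete (Theorem~\ref{thm:main}) in the full setting of~\cite{CHT19}: dense time, strict and non-strict guards, binary constants, and any number of explicitly listed targets. The upper bound uses two outside facts, Euler's theorem on walks and the membership of integer programming in \NP.

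The simplification comes from one observation. \emph{Only the timing of resets matters}, because a rule that does not reset the clock can be fired near the left end of the current clock interval. We can therefore discard the clock value at the outset, and keep only its interval and the time from the last reset to the end of the run. In place of a piecewise linear function there is now one threshold for each nonterminal and interval, and a one-line recurrence computes it.

The same thresholds give a polynomial-time algorithm when the target is a single process (Theorem~\ref{thm:simple}). This was conjectured in~\cite{CHT19} and, to our knowledge, has remained open. To complete the classification, we reprove that with two or more clocks coverability is \PSPACE-complete and reachability is \EXPTIME-complete (Theorem~\ref{thm:multi}). Here one extra clock replaces the reduction to timed games~\cite{JT07}. The theorem of~\cite{CHT19} on defining reachability relations is neither used nor reproved.

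\paragraph{Related research.}
We keep several ideas from~\cite{CHT19}. These are measuring the duration of a path by adding up the clock values at its resets, separating the ancestors of the targets from the other processes, cutting paths where the set of permitted side effects shrinks, and tracking boundedly many processes in the multi-clock case. The reductions for the lower bounds are also theirs, except the one for constants in $\{0,1\}$. What is new is that we account for time at resets in the whole tree, including the parts that vanish.

The interval abstraction is due to Laroussinie, Markey and Schnoebelen~\cite{LMS04}. Runs are also cut at resets in the study of one-clock parametric automata~\cite{AAL24}. Our recurrence is a case of Knuth's shortest-path problem for grammars~\cite{Knu77}. Describing long runs by flow equations and a connectivity condition is standard~\cite{Esp97,VSS05,HKOW09}, and so is rounding by the order of fractional parts~\cite{AD94}. Read backwards, our single-target problem resembles coverability for one counter, which is in \PTIME\ (see~\cite{ACPSW20}).

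\paragraph{Outline.}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:budget} removes the clock and computes the thresholds, and Section~\ref{sec:one} derives the one-clock results. Section~\ref{sec:multi}, which is independent of these two, treats several clocks.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notations.}
Finite multisets are written as sums, and $\emptyset$ is the empty one. For sets of reals, $A+B=\{a+b\mid a\in A,\ b\in B\}$ and $nA=\{na\mid a\in A\}$. Walks in a graph may be empty and may repeat edges. The bracket $[\,\cdot\,]$ is $1$ if the condition inside holds and $0$ otherwise.

\paragraph{Clocks.}
A \emph{valuation} gives each clock a value in $\Rp$. A \emph{guard} is a conjunction of tests $x\bowtie h$, where $x$ is a clock, $h\in\N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. An \emph{update} is a sequence of assignments $x:=y$ or $x:=h$. The assignment $x:=0$ is a \emph{reset}.

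\paragraph{Timed basic parallel processes.}
A $k$-TBPP has $k$ clocks, finitely many nonterminals, and finitely many rules $X\Rule{\varphi;R}\alpha$. Here $X$ is a nonterminal, $\varphi$ a guard, $R$ an update, and $\alpha$ a multiset of at most two nonterminals. The rule is \emph{vanishing} if $\alpha=\emptyset$.

A \emph{process} $(X,\mu)$ is a nonterminal with a valuation, and a \emph{configuration} is a multiset of processes. A run is a finite sequence of delays and firings. A delay adds the same $t\in\Rp$ to all clocks of all processes. A firing of the rule above takes no time. It replaces one process $(X,\mu)$ with $\mu\models\varphi$ by the processes $(Y,\mu[R])$ for $Y\in\alpha$, where $\mu[R]$ is the updated valuation.

A run of duration $\tau$ from one process has a finite \emph{derivation tree}, whose root is born at time $0$. Each node either survives to the end, or fires a rule at some time between its birth and $\tau$, and its children are born at that time. Conversely, every such tree in which the guards hold gives a run: sort the firings by time, with parents before children.

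\paragraph{Decision problems.}
The input is a TBPP with constants in binary, an initial nonterminal $S$, and a list $T_1,\dots,T_m$ of nonterminals, possibly with repetitions. The \emph{target} is the configuration $(T_1,\vec 0)+\dots+(T_m,\vec 0)$. \emph{Reachability} asks for a run from $(S,\vec 0)$ to the target, and \emph{coverability} for a run to a configuration containing it. The case $m=1$ is called \emph{simple}.

Coverability reduces to reachability by adding an unguarded rule $X\to\emptyset$ for every $X$. The new rules can remove the surplus at the end of a covering run, and a process that uses one of them could idle instead.

\section{Budget Grammars}\label{sec:budget}

In this section we turn a 1-TBPP with clock $x$ into a grammar without clocks. We assume that every vanishing rule resets $x$, which changes nothing. As in~\cite{CHT19}, we also assume that all assignments are resets. To arrange this, store the last assigned constant $g$ in the nonterminal, so that $(X_g,v)$ represents $(X,g+v)$. A test $x\bowtie h$ becomes $x\bowtie h-g$, which is simply true or false if $h<g$. The initial and target nonterminals get the index $0$.

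\paragraph{Interval abstraction.}
Let $0=a_0<a_1<\dots<a_\ell$ list $0$ and the constants in the guards. They divide $\Rp$ into the \emph{intervals}
\[
\{a_0\}<(a_0,a_1)<\{a_1\}<\dots<\{a_\ell\}<(a_\ell,\infty).
\]
Every guard has a constant truth value on every interval.

\paragraph{The construction.}
The set $Q$ of \emph{symbols} contains $X^\lambda$ for each nonterminal $X$ and interval $\lambda$. We abbreviate $X^{\{0\}}$ to $\bar X$. Take a rule from $X$ to $Y_1+\dots+Y_j$, where $0\le j\le2$, and intervals $\lambda\le\kappa$ such that its guard holds on $\kappa$. They give the \emph{production}
\begin{align*}
X^\lambda&\Rule{\{0\}} Y_1^\kappa+\dots+Y_j^\kappa &&\text{if the rule does not reset $x$,}\\
X^\lambda&\Rule{\ \kappa\ } \bar Y_1+\dots+\bar Y_j &&\text{if it does.}
\end{align*}
An \emph{item} $\itm pb$ is a symbol $p$ with a \emph{budget} $b\in\Rp$. A production $p\Rule{J}q_1+\dots+q_j$ allows the rewriting
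\[
\itm pb\ \Rightarrow\ \itm{q_1}c+\dots+\itm{q_j}c
\qquad\text{for any $c\ge0$ with $b-c\in J$.}
\]
We call $b-c$ its \emph{cost}. The items of a multiset are rewritten independently, so derivations again form trees.

The item $\itm{X^\lambda}b$ stands for a process $X$ that was born with its clock in $\lambda$, and whose clock was last reset $b$ time units before the end of the run.

\begin{lemma}\label{lem:budget}
There is a run of duration $\tau$ from $(S,0)$ to the target if and only if
\[
\itm{\bar S}\tau\Rightarrow^*\itm{\bar T_1}0+\dots+\itm{\bar T_m}0.
\]
\end{lemma}

\begin{proof}
Take the derivation tree of such a run. Label each node by $\itm{X^\lambda}{\tau-r}$, where $X$ is its nonterminal, $\lambda$ contains its clock value at birth, and $r$ is the time of the last reset by a proper ancestor ($r=0$ if there is none). Suppose that the node fires at time $t$. Its clock value $t-r$ then lies in an interval $\kappa\ge\lambda$ on which the guard holds. Without a reset, its children have interval $\kappa$ and the same budget. With a reset, they have interval $\{0\}$ and budget $\tau-t\ge0$, so the cost is $t-r\in\kappa$. A survivor has clock $0$ at time $\tau$, so it has $r=\tau$ and $\lambda=\{0\}$. Thus the labels form the required derivation.

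Conversely, take a derivation tree of the grammar. Since it is finite, we can choose in each interval $\kappa$ a point $\pi(\kappa)$ that is at most every cost in the tree that lies in $\kappa$. Note that $\pi(\{0\})=0$. We schedule the tree so that
\begin{equation}\label{eq:birth}
\text{a node $\itm{X^\lambda}b$ is born at time $\tau-b+\pi(\lambda)$ with clock value $\pi(\lambda)$.}
\end{equation}
This holds for the root, born at time $0$ with clock $0$. Suppose that it holds for a node that is rewritten with new budget $c$, by the production made from some rule and some $\kappa\ge\lambda$. Fire that rule when the clock reads $v$, that is, at time $\tau-b+v$, where
\[
v=\pi(\kappa)\ \text{ without a reset},\qquad v=b-c\ \text{ with a reset}.
\]
In both cases $v\in\kappa$, so the guard holds. Also $v\ge\pi(\kappa)\ge\pi(\lambda)$, so the node does not fire before its birth. Without a reset we have $c=b$, and the children are born at time $\tau-c+\pi(\kappa)$ with clock $\pi(\kappa)$. With a reset they are born at time $\tau-c$ with clock $0$. So they satisfy~\eqref{eq:birth}.

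By~\eqref{eq:birth}, the targets are born at time $\tau$ with clock $0$. Every other branch ends with a vanishing rule, which resets and hence fires at a time $\tau-c\le\tau$. Times do not decrease along branches, so nothing fires after $\tau$, and we have a run.
\end{proof}

\paragraph{Vanishing.}
For a symbol $q$, let $V_q=\{b\mid\itm qb\Rightarrow^*\emptyset\}$. A \emph{ray} is a set of the form $\emptyset$, $[d,\infty)$ or $(d,\infty)$, with $d\in\N$.

\begin{lemma}\label{lem:rays}
Each $V_q$ is a ray, and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $V_q^h$ be the set of budgets $b$ such that $\itm qb\Rightarrow^*\emptyset$ by a tree with at most $h$ levels. Reading an empty intersection as $\Rp$, we have $V_p^0=\emptyset$ and
\[
V_p^{h+1}=\bigcup_{p\Rule{J}\alpha}\Bigl(J+\bigcap_{q\in\alpha}V_q^h\Bigr).
\]
Rays are linearly ordered by inclusion, so a union or intersection selects one of them. Adding $J$ to a nonempty ray moves its endpoint by $\inf J\le a_\ell$, and makes it open if $J$ is open. Hence each $V_q^h$ is empty or a ray with endpoint at most $ha_\ell$, and $|Q|$ rounds take polynomial time.

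These rounds suffice. Suppose that $\itm p{c'}$ is a proper descendant of $\itm pc$ in a tree deriving $\emptyset$. Then $c'\le c$. After adding $c-c'$ to all budgets in the lower subtree, we can put it in place of the upper one. So a smallest tree repeats no symbol on a branch, and $V_q=V_q^{|Q|}$.
\end{proof}

\section{One-Clock TBPP}\label{sec:one}

\begin{theorem}\label{thm:main}
Coverability and reachability for 1-TBPP are \NP-complete.
\end{theorem}

We begin with the lower bound, following~\cite{CHT19}.

\begin{lemma}\label{lem:hard}
Both problems are \NP-hard already for $m=2$.
\end{lemma}

\begin{proof}
Given an instance $s_1,\dots,s_n,s$ of \textsc{SubsetSum}, take the rules
\[
S\Rule{x=0}X_0+Y,\quad Y\Rule{x=s;\ x:=0}Z,\quad
X_{i-1}\Rule{x=0}X_i,\quad X_{i-1}\Rule{x=s_i;\ x:=0}X_i
\]
for $1\le i\le n$. The clocks of $X_n$ and $Z$ are $0$ only at birth. The process $Z$ can be born only at time $s$, and the possible birth times of $X_n$ are the subset sums. So $(X_n,0)+(Z,0)$ is coverable exactly when $s$ is a subset sum. There are never more than two processes, so covering this target is the same as reaching it.
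\end{proof}

For the upper bound we follow only the items that lead to a target. For the others, a comparison with a ray is enough. Form a directed multigraph $(Q,E)$ in which each edge $e$ carries an interval $J_e$ and a ray $D_e$:
\begin{itemize}
\item a production $p\Rule Jq$ gives an edge from $p$ to $q$ with interval $J$ and ray $\Rp$;
\item a production $p\Rule Jq+q'$ gives an edge from $p$ to $q$ with interval $J$ and ray $V_{q'}$, and an edge from $p$ to $q'$ with interval $J$ and ray $V_q$.
\end{itemize}
An edge $e$ from $p$ to $q$ allows a \emph{step} from $\itm pb$ to $\itm qc$ if $b-c\in J_e$ and $c\in D_e$. In that case $\itm pb\Rightarrow^*\itm qc$. The \emph{costs} of a walk $e_1\cdots e_n$ are the elements of $J_{e_1}+\dots+J_{e_n}$, and the empty walk has cost $0$. We compress long sequences of steps by testing all their rays at the end.

\begin{definition}
There is a \emph{leap} from $\itm pb$ to $\itm qc$ if $b-c$ is a cost of a walk from $p$ to $q$ all of whose edges $e$ satisfy $c\in D_e$.

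A \emph{witness} is a finite tree of items whose root has symbol $\bar S$ and whose leaves are exactly $\itm{\bar T_1}0,\dots,\itm{\bar T_m}0$. Each inner node either leaps to its only child, or is rewritten to its two children by one production.
\end{definition}

\begin{lemma}\label{lem:witness}
Let $m\ge1$. The target is reachable if and only if there is a witness with at most $N=(2m-1)(|E|+1)$ nodes.
\end{lemma}

\begin{proof}
A leap to $\itm qc$ unfolds into steps, because the intermediate budgets are at least $c$ and rays are upward closed. So a witness gives a derivation, and Lemma~\ref{lem:budget} gives a run.

Conversely, take the derivation tree from Lemma~\ref{lem:budget} and delete all subtrees that contain no target leaf. What remains has $m$ leaves, and hence $m-1$ nodes with two children. Cutting just below these nodes leaves $2m-1$ paths. Each path is a sequence of steps, since a deleted child $\itm{q'}c$ has $c\in V_{q'}$.

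Give a step that ends with budget $c$ the \emph{colour} $\{e\in E\mid c\in D_e\}$. This set contains the edge of the step. Budgets do not increase along a path, so colours can only shrink, and the path consists of at most $|E|$ blocks of constant colour. All edges of a block belong to the colour of its last step, so the block is a leap. Replacing the blocks by leaps leaves at most $|E|+1$ nodes on each path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to put reachability in \NP. For $m=0$ we test $V_{\bar S}\ne\emptyset$, by Lemmas~\ref{lem:budget} and~\ref{lem:rays}. For $m\ge1$ we guess a witness with at most $N$ nodes, except for its budgets. That is, we guess its shape, its symbols, the productions at its binary nodes, and for each leap the set $F$ of edges that the walk uses.

The budgets are nonnegative real unknowns. They are $0$ at the leaves. At a binary node with budget $b$ and production labelled $J$, the children have a common budget $c$ with $b-c\in J$. For each leap from $\itm pb$ to $\itm qc$, we check that every edge of $F$ can be reached from $p$ within $F$. We then introduce fresh integer unknowns $n_e\ge1$ for $e\in F$, and require
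\begin{gather}
\sum_{e\in F\text{ leaving }s}n_e\ -\sum_{e\in F\text{ entering }s}n_e=[s=p]-[s=q]\qquad\text{for all }s\in Q,\label{eq:flow}\\
b-c\in\sum_{e\in F}n_eJ_e,\qquad\qquad c\in D_e\quad\text{for all }e\in F.\label{eq:cost}
\end{gather}
By Euler's theorem, the check on $F$ together with~\eqref{eq:flow} says exactly that some walk from $p$ to $q$ uses each $e\in F$ precisely $n_e$ times, and uses no other edge. Intervals are convex, so the costs of this walk form the set $\sum n_eJ_e$. This set is the single point $\sum n_e\inf J_e$ if all the $J_e$ are singletons. Otherwise it is the open interval from $\sum n_e\inf J_e$ to $\sum n_e\sup J_e$, which may be infinite. Thus all constraints are linear, and their solutions give exactly the witnesses that match our guess.

Each constraint on budgets compares a budget, or a difference of two budgets, with an integer-valued expression. Its truth depends only on the integer parts of the budgets, the order of their fractional parts, and which fractional parts are zero. In a solution we may therefore replace the $i$-th smallest nonzero fractional part by $i/(N+1)$. After scaling the budgets by $N+1$, all unknowns are integers, and a strict inequality $u<u'$ becomes $u+1\le u'$. We are left with a system of linear inequalities of polynomial size, with integer coefficients in binary. Solvability of such systems over the integers is in \NP~\cite{Pap81}.
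\end{proof}

With a single target there are no durations to match, and larger budgets can only help. This leads to a deterministic algorithm.

\begin{theorem}\label{thm:simple}
Simple reachability for 1-TBPP is \PTIME-complete.
\end{theorem}

\begin{proof}
For hardness, erase the terminals from a context-free grammar with start symbol $S'$ and right-hand sides of length at most two, and add $S\to S'+T_1$. The target is reachable exactly when the grammar generates some word, which is \PTIME-hard to decide~\cite{JL76}.

For the upper bound, let $U_p$ be the set of budgets $b$ such that a sequence of steps leads from $\itm pb$ to $\itm{\bar T_1}0$. As in the proof of Lemma~\ref{lem:witness}, the target is reachable if and only if $U_{\bar S}\ne\emptyset$. For $F\subseteq E$, let $W_p(F)$ be the set of costs of walks from $p$ to $\bar T_1$ within $F$. Start with $F=\emptyset$, and repeat the following as long as $F$ grows:
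\begin{center}
add to $F$ an edge $e$, ending in $q$ say, such that $W_q(F)\cap D_e\ne\emptyset$.
\end{center}
Accept if the final $F$ contains a walk from $\bar S$ to $\bar T_1$.

For the final $F$ we have $U_p\subseteq W_p(F)$, by induction on the number of steps. Indeed, if the first step leads along $e$ to $\itm qc$, then $c\in W_q(F)\cap D_e$, and so $e\in F$. Hence every positive instance is accepted.

For the converse, call an edge $e$ ending in $q$ \emph{useful} if $U_q\cap D_e\ne\emptyset$. We claim that if all edges of $F$ are useful, then each $b\in W_p(F)$ is at most some element of $U_p$. We use induction on the walk, the empty walk being clear. Let the first edge $e$ end in $q$, and write $b=v+c$, where $v\in J_e$ and $c$ is a cost of the rest of the walk. The set $U_q$ has an element that is at least $c$, by induction, and an element in $D_e$, by usefulness. The larger of the two, $c'$, has both properties, so $b\le v+c'\in U_p$. This proves the claim. It follows that only useful edges are ever added, and that acceptance implies $U_{\bar S}\ne\emptyset$.

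Finally, $W_q(F)$ meets $(d,\infty)$ exactly when some walk from $q$ to $\bar T_1$ within $F$ has $\sum\sup J_e>d$. It meets $[d,\infty)$ exactly when this holds, or some such walk carries only singletons and has cost at least $d$. After replacing infinite suprema by $d+1$, these are longest-walk problems with integer weights. The Bellman--Ford algorithm, with detection of positive cycles, solves them in polynomial time.
\end{proof}

\section{Multi-Clock TBPP}\label{sec:multi}

Here we use the region construction~\cite{AD94,BDFP04}. Two valuations of $n$ clocks lie in the same \emph{$M$-region} if they agree on all tests with constants at most $M$, and order the fractional parts of their clocks of value at most $M$ in the same way. Assignments and the removal of clocks preserve this equivalence. A delay from one valuation can be matched by a delay from any equivalent one, with equivalent results. A region is described by a number of bits polynomial in $n$ and $\log M$, and its successors under these operations can be enumerated in polynomial space.

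\begin{theorem}\label{thm:multi}
For $k$-TBPP, with $k\ge2$ fixed or with $k$ part of the input, coverability is \PSPACE-complete and reachability is \EXPTIME-complete. Reachability of $\emptyset$ is already \EXPTIME-hard for two clocks, and also for arbitrarily many clocks with constants in $\{0,1\}$.
\end{theorem}

\begin{proof}
Let $M$ be the largest constant. The \emph{bounded system} behaves like the TBPP, but holds at most $m+1$ processes and may \emph{drop} a process at any time. Its state is a list of nonterminals with a valuation of at most $(m+1)k$ clocks. Creating a process copies clocks and dropping one removes clocks, so the region construction applies.

\smallskip\noindent\emph{Coverability.}
The target is coverable exactly when the bounded system can reach it. Given a covering run, drop at birth each process whose subtree contains none of the $m$ targets. At most $m$ processes are kept at any time, and a firing increases their number by at most one. Conversely, dropped processes can be left to idle. Guessing a path through the $M$-regions takes polynomial space, so Savitch's theorem gives the bound.

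\smallskip\noindent\emph{Reachability.}
Now a process may be dropped only if it can vanish in the time that is left. Let $A_h$ be the set of processes that reach $\emptyset$ by a tree with at most $h$ levels. A process is in $A_{h+1}$ exactly when, after some delay, it can fire a rule with all children in $A_h$. By induction, $A_h$ is a union of pairs (nonterminal, $M$-region). So the increasing sequence $(A_h)$ is computable in exponential time, and is constant from $h=\rho$ on, where $\rho$ is the number of these pairs. A delay longer than $M+1$ leads to the same region as the delay $M+1$. Hence a process that can vanish at all can do so within time $K=\rho(M+1)$. This number has polynomially many bits.

Give the bounded system one more clock $z$. It starts anywhere in $[0,K]$, may be reset at any moment, and must equal $K$ at the end. Allow a drop only if the dropped process can vanish within time $K-z$. At least $K-z$ time is always left, so a run of this system to the target extends to a run of the TBPP to the target.

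Conversely, take a run of the TBPP to the target, of duration $\tau$, and drop processes as before. If $\tau\le K$, start with $z=K-\tau$. Otherwise reset $z$ at time $\tau-K$, and also just before each earlier drop. At each drop, $K-z$ is then either the time that is left or $K$, so the drop is allowed.

A process $(X,\mu)$ may be dropped exactly when $(X,(\mu,z))$ can vanish in the TBPP obtained by adding the clock $z$ and conjoining $z\le K$ to every guard. Computing the sets $A_h$ for that TBPP tabulates this condition on $K$-regions in exponential time. We can therefore build and search the $K$-region graph of the bounded system in exponential time.

\smallskip\noindent\emph{Lower bounds.}
Location reachability for two-clock timed automata is \PSPACE-hard~\cite{FJ15}. It becomes simple coverability once we add a final rule that resets both clocks.

A \emph{countdown game} has transitions $(p,l,p')$ with positive integers $l$ in binary. In position $(p,n)$, the first player chooses some $l\le n$ that labels a transition from $p$. The second player chooses such a transition, and play continues from $(p',n-l)$. It is \EXPTIME-hard to decide whether the first player can force the counter to $0$ from a given position $(p_0,n_0)$~\cite{JSL08}. For each state $p$ and each label $l$ leaving it, with $l$-successors $p_1,\dots,p_j$, take the rule
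\[
p\Rule{x=l;\ x:=0}p_1+\dots+p_j.
\]
Split long right-hand sides using auxiliary rules guarded by $x=0$. For each state $p$, add $p\Rule{x=0\,\wedge\,y=n_0}\emptyset$. The clock $y$ records the sum of the labels chosen so far, so the trees deriving $\emptyset$ from $(p_0,\vec0)$ are the winning strategies.

For constants in $\{0,1\}$, guard all rules by $y=0$, where $y$ is never updated. All rules then fire at time $0$, and the other clocks are bits that can be tested and assigned. Let them hold the tape of an alternating polynomial-space Turing machine, and let the nonterminal hold its state and head position. An existential state chooses a rule, a universal state splits into two processes that each make one of its two moves, and an accepting state vanishes. Then $\emptyset$ is reachable exactly when the machine accepts, which is \EXPTIME-hard to decide~\cite{CKS81}.
\end{proof}

\section{Conclusion}

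Charging time at resets turns a 1-TBPP into a grammar with one non-increasing budget. The processes that must vanish then contribute only thresholds, and those that lead to targets contribute only flow equations and difference constraints. Table~\ref{tab} lists the results.

Our witnesses have one leaf per target, so they do not give an \NP\ bound when target multiplicities are written in binary. That variant is \PSPACE-hard already for one clock~\cite{CHT19}, and we leave its exact complexity open.

\begin{table}[ht]
\centering
\begin{tabular}{r|c|c|c}
 & Coverability & Simple reachability & Reachability\\\hline
1-TBPP & \NP\ (Thm.~\ref{thm:main}) & \PTIME\ (Thm.~\ref{thm:simple}) & \NP\ (Thm.~\ref{thm:main})\\
TBPP & \PSPACE\ (Thm.~\ref{thm:multi}) & \EXPTIME\ (Thm.~\ref{thm:multi}) & \EXPTIME\ (Thm.~\ref{thm:multi})
\end{tabular}
\caption{Each problem is complete for the class shown. The entry \PTIME\ is new, and the others were first proved in~\cite{CHT19}. Hardness passes from the empty target to a single target by spawning one extra process that can reset its clocks at will.}
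\label{tab}
\end{table}

\end{document}
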